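# Quickest detection for Lévy processes with an observation cost: when two thresholds suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process changes its law at an exponentially distributed time. The change must be detected by an observer who pays for false alarms, for delay, and for time spent observing. For a Brownian motion that acquires a drift, Dalang and Shiryaev proved that a two-threshold policy is optimal. We determine exactly how far this extends: for two locally equivalent Lévy laws, a two-threshold policy is optimal for all values of the parameters if and only if the likelihood ratio has no upward jumps. In that case we solve the problem. The lower threshold and the critical observation cost are given by a relative entropy, and the upper threshold and the value function by a linear Volterra equation. With upward jumps, no fixed number of thresholds is enough: for a Poisson process whose intensity increases, the optimal observation region can have arbitrarily many components. We also show that the weak and strong formulations have the same value in every Lévy model.

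## 1. Introduction

In Bayesian quickest detection, the law of an observed process $X$ changes at an unobservable time $\theta$, where
$$P\{\theta=0\}=\pi,\qquad P\{\theta>t\}=(1-\pi)e^{-\lambda t},\tag{1.1}$$
and one looks for an alarm time $\tau$ close to $\theta$. Suppose that the observer also chooses a rate of observation $h_t\in[0,1]$, and pays
$$1_{\{\tau<\theta\}}+a(\tau-\theta)^++b\int_0^\tau h_t\,dt,\tag{1.2}$$
where $a,b>0$. Let $\pi_t$ be the posterior probability that $\theta\le t$.

Dalang and Shiryaev [7] solved this problem when $X$ is a Brownian motion that acquires a drift, with signal-to-noise ratio $\rho$. If $b<\lambda a\rho^2/(2(a+\lambda)^2)$, one should wait while $\pi_t$ is below $A=\sqrt{2\lambda b/(a\rho^2)}$, observe above $A$, and stop at a second threshold $B$. For larger $b$ one should never observe. They also showed that the weak and strong formulations have the same value. Referring to results on sticky Brownian motion, they pointed out that this value is in general not attained in the strong formulation.

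Other work on costly observation of a Brownian motion includes Balmer [1], Bayraktar, Ekström and Guo [4], who charge for individual readings, and Ekström and Milazzo [10], whose observation rate is monotone. In discrete time, Banerjee and Veeravalli [2] proved that a two-threshold policy is asymptotically optimal, and found numerically an example with three thresholds. Processes with jumps have been treated when observation is free; see [14, 9, 8]. We know of no earlier solution of (1.2) for a process with jumps.

Here the laws of $X$ before and after $\theta$ are any two Lévy laws that are equivalent on bounded time intervals. Let $\nu_0$ and $\nu_1$ be their Lévy measures. Our main result (Corollary 6.2) is the following.

> *A two-threshold policy is optimal for all $\lambda,a,b>0$ if and only if $\nu_1\le\nu_0$.*

The condition says that the likelihood ratio has no upward jumps. It allows a Brownian component, infinitely many jumps, and unbounded variation. It holds, for instance, for a Poisson process whose intensity drops, a gamma process whose scale drops, and a positive Esscher transform of a process without positive jumps.

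Section 2 states the problem, and Section 3 gives a time change and a verification lemma. In Sections 4 and 5 we solve the problem when $\nu_1\le\nu_0$ (Theorem 5.1). The lower threshold solves $a\Phi(A)=\lambda b$, where $\Phi(p)$ is the entropy rate, relative to the pre-change law, of the Lévy law that mixes the two sets of characteristics in proportions $1-p$ and $p$. Without jumps, $\Phi(p)=\rho^2p^2/2$, and we recover [7, Theorem 5.1].

In Section 6 we prove that the two-threshold structure fails in every other model (Theorem 6.1). We also show that the number of observation intervals is unbounded for a Poisson process whose intensity increases (Theorem 6.3).

Section 7 concerns the strong formulation. We extend [7, Theorem 5.2] to all Lévy models (Theorem 7.1). When $\nu_1\le\nu_0$ and observation is worthwhile, the strong value is attained if the likelihood ratio has bounded variation, and is not attained if it has a Brownian part (Theorem 7.2). We do not settle attainment for pure-jump likelihood ratios of unbounded variation.

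## 2. Stating the problem

Fix two distinct real Lévy laws that are equivalent on bounded time intervals. By [16, Theorems 33.1 and 33.2], they have the same Gaussian coefficient $\sigma$, and
$$\nu_1(dz)=\ell(z)\nu_0(dz),\qquad 0<\ell<\infty,\qquad \int(\sqrt\ell-1)^2\,d\nu_0<\infty .$$
The Brownian component acquires a drift $\sigma\rho$. We may assume that $\rho\ge0$, and we set $\rho=0$ if $\sigma=0$. Let $\nu$ be the image of $\nu_0$ under $\ell$, restricted to $(0,\infty)\setminus\{1\}$. Then $(\rho,\nu)\ne(0,0)$ and
$$\int\min\{|\ell-1|,(\ell-1)^2\}\,\nu(d\ell)<\infty.\tag{2.1}$$
The condition $\nu_1\le\nu_0$ means that $\nu((1,\infty))=0$.

### Controls and stopping times

As in [8, 9], we work under a reference measure $Q$ under which no change occurs. We write $E$ for expectation under $Q$.

**Definition 2.1.** A *control system* consists of:

- a filtered probability space $(\Omega,\mathcal G,(\mathcal G_t),Q)$ satisfying the usual conditions;
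- a $(\mathcal G_t)$-Brownian motion $W$, and a $(\mathcal G_t)$-Poisson random measure $N(dt,dz,du)$ with intensity $dt\,\nu_0(dz)\,du$, $u\in(0,1]$;
- a predictable process $h$ with values in $[0,1]$, and a stopping time $\tau$.

It is a *strategy* if $(\mathcal G_t)$ is the augmented filtration of $(W,N)$.

The observations are $\sigma\int\sqrt h\,dW$ and the jumps $(t,z)$ whose mark satisfies $u\le h_t$. The rest of $\mathcal G_t$ serves only for randomization. The likelihood ratio $L$ is the stochastic exponential of
$$M_t=\rho\int_0^t\sqrt{h_s}\,dW_s+\int_0^t\!\!\iint(\ell(z)-1)1_{\{u\le h_s\}}\,\bar N(ds,dz,du),$$
where $\bar N$ is the compensated measure. We write $M^1$ and $L^1$ when $h\equiv1$.

### Cost and sufficient statistic

Let $\pi<1$. Under $Q$, let $\theta$ have the law (1.1) and be independent of $\mathcal G_\infty$. The physical measure $P$ has density $L_t/L_{t\wedge\theta}$ on $\mathcal G_t\vee\sigma(\theta)$. The expected cost (1.2) is therefore
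$$E\Big[1_{\{\tau<\theta\}}+\int_0^\tau\frac{L_t}{L_{t\wedge\theta}}\big(a1_{\{\theta\le t\}}+bh_t\big)dt\Big].$$
Put $x=\pi/(1-\pi)$. Integrating out $\theta$, we find that this equals $(1-\pi)C_x(h,\tau)$, where
$$C_x(h,\tau)=E\Big[e^{-\lambda\tau}+\int_0^\tau e^{-\lambda t}\big(a\varphi_t+bh_t(1+\varphi_t)\big)dt\Big],\tag{2.2}$$
$$\varphi_t=e^{\lambda t}L_t\Big(x+\lambda\int_0^te^{-\lambda s}L_s^{-1}\,ds\Big).\tag{2.3}$$
By Bayes' formula, $\varphi_t=\pi_t/(1-\pi_t)$. By Itô's formula,
$$d\varphi_t=\lambda(1+\varphi_t)\,dt+\varphi_{t-}\,dM_t.\tag{2.4}$$

### Objective

Let $U(x)$ be the infimum of (2.2) over control systems (the weak formulation), and $U^{\rm s}(x)$ the infimum over strategies (the strong formulation). The value function is $V(\pi)=(1-\pi)U(\pi/(1-\pi))$.

**Definition 2.2.** Let $0\le A\le B\le1$. A control system *follows the $(A,B)$-policy* if $\tau=\inf\{t:\pi_t\ge B\}$ and, for almost every $t<\tau$, $h_t=0$ when $\pi_t<A$ and $h_t=1$ when $\pi_t>A$. The problem has a *two-threshold solution* if there is a pair $(A,B)$ such that, for every $\pi$, some optimal control system follows the $(A,B)$-policy.

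We write $\alpha=A/(1-A)$ and $\beta=B/(1-B)$ for the corresponding odds.

## 3. The observation clock and a verification lemma

### The observation clock

Put $T_t=\int_0^th_s\,ds$ and $S_s=\inf\{t:T_t>s\}$. It is convenient to encode the noise as a single Lévy process $\xi$ in $\mathbb R^4$. Its coordinates are $W$, the integrals of $\arctan z$ and $u\arctan z$ against $\bar N$, and $M^1$. It generates the same filtration as $(W,N)$. The next lemma is the usual analogue for Lévy processes of the Dambis–Dubins–Schwarz and Knight theorems.

**Lemma 3.1.** *Suppose that $T_\infty=\infty$.*

(a) *There is a $(\mathcal G_{S_s})$-Lévy process $\tilde M$, with the law of $M^1$, such that $M_t=\tilde M_{T_t}$. Hence $L_t=\tilde L_{T_t}$, where the martingale $\tilde L$ is the stochastic exponential of $\tilde M$.*

(b) *If also $h\in\{0,1\}$ and $t-T_t\to\infty$, then $\xi_t=\tilde\xi_{T_t}+\hat\xi_{t-T_t}$. Here $\tilde\xi$ and $\hat\xi$ are independent copies of $\xi$, and $\tilde M$ is the last coordinate of $\tilde\xi$.*

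*Proof.* (a) The process $M$ is constant on each interval on which $T$ is constant. Put $\tilde M_s=M_{S_s}$. If $Ee^{ivM^1_t}=e^{t\psi(v)}$, then $\exp(ivM_t-\psi(v)T_t)$ is a local martingale, bounded on $[0,S_s]$. Optional sampling gives the claim.

(b) Define $\tilde\xi$ and $\hat\xi$ in the same way from $\int h\,d\xi$ and $\int(1-h)\,d\xi$. Let $\psi$ now be the exponent of $\xi$. For compactly supported step functions $f,g$, put $v_t=h_tf(T_t)+(1-h_t)g(t-T_t)$. The process $\exp(i\int v\cdot d\xi-\int\psi(v)\,dt)$ is a bounded martingale. Therefore
$$E\exp\Big(i\int f\cdot d\tilde\xi+i\int g\cdot d\hat\xi\Big)=\exp\int_0^\infty\big(\psi(f_s)+\psi(g_s)\big)ds,$$
which identifies the joint law. ∎

### Verification lemma

Let $\mathcal C$ be the class of functions $F$ on $[0,\infty)$ that have a Lipschitz derivative, are constant for large $x$, and are piecewise $C^2$ if $\rho>0$. At the finitely many exceptional points, $F''$ denotes the left limit. Set
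$$DF=\lambda(1+x)F'-\lambda F,$$
$$JF(x)=\tfrac12\rho^2x^2F''(x)+\int\big[F(\ell x)-F(x)-(\ell-1)xF'(x)\big]\nu(d\ell),$$
and
$$H_F=DF+ax,\qquad Z_F=-JF-b(1+x).$$

**Lemma 3.2 (Verification lemma).** *For every $F\in\mathcal C$ and every control system,*
$$C_x(h,\tau)=F(x)+E\big[e^{-\lambda\tau}(1-F(\varphi_\tau))\big]+E\int_0^\tau e^{-\lambda t}\big(H_F(\varphi_t)-h_tZ_F(\varphi_t)\big)dt.\tag{3.1}$$
*In particular, $U\ge F$ if $F\le1$ and $H_F\ge\max(0,Z_F)$.*

*Proof.* By (2.1), the functions $F$, $DF$ and $JF$ are bounded. If $F$ is $C^2$, Itô's formula shows that
$$e^{-\lambda t}F(\varphi_t)-\int_0^te^{-\lambda s}(DF+h_sJF)(\varphi_s)\,ds$$
is a bounded martingale. For mollifications $F_n$ of a general $F$, we have $DF_n\to DF$ and $JF_n\to JF$ boundedly, except possibly at the exceptional points when $\rho>0$. These points do not contribute, since the occupation formula gives $\rho^2\int h_t1_{\{\varphi_t=c\}}dt=0$ for $c>0$. So the martingale property persists, and optional sampling gives (3.1). ∎

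By Taylor's formula, $JF=\mathcal K(F'')$, where
$$\mathcal Kw(x)=x^2\int w(xs)\,\kappa(ds),\qquad\kappa(ds)=\tfrac12\rho^2\delta_1(ds)+K(s)\,ds,\tag{3.2}$$
$$K(s)=\int(s-\ell)^+\nu(d\ell)\quad(0<s<1),\qquad K(s)=\int(\ell-s)^+\nu(d\ell)\quad(s>1).$$
From (2.1), and from $K(s)\le s\,\nu((0,s))$ for $s<1$, we get
$$\int_{(0,2]}s^{-1}\kappa(ds)<\infty.\tag{3.3}$$

### Never observing

Let $m$ be Lipschitz on $[0,\beta]$, with $m(\beta)=\lambda$, and put
$$F(x)=1-(1+x)\int_{x\wedge\beta}^\beta\frac{\lambda-m(y)}{\lambda(1+y)^2}\,dy.\tag{3.4}$$
Then $F=1$ on $[\beta,\infty)$ and $F'(\beta)=0$. On $[0,\beta]$,
$$DF=-m,\qquad F''=-\frac{m'}{\lambda(1+x)}.\tag{3.5}$$

Let $F_0$ be the function (3.4) for $m(y)=ay$ and $\beta=\beta_0:=\lambda/a$. Put $I=-JF_0/(1+x)$, so that
$$H_{F_0}=(ax-\lambda)^+,\qquad Z_{F_0}=(1+x)(I-b).\tag{3.6}$$
By (3.1), $F_0$ is the least cost without observation, and it is attained by stopping at $\beta_0$.

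The function $I$ is continuous on $[0,\beta_0]$. Since $F_0$ is concave and nondecreasing, for $x>\beta_0$ we have
$$0\le-JF_0(x)=\int(1-F_0(\ell x))\nu(d\ell)\le\int(1-F_0(\ell\beta_0))\nu(d\ell)\le-JF_0(\beta_0).\tag{3.7}$$
Thus $I\le I(\beta_0)$ on $[\beta_0,\infty)$.

**Lemma 3.3.** *Let $b_c=\max_{[0,\beta_0]}I$. If $b\ge b_c$, then $U=F_0$. If $b<b_c$, then $U(0)<F_0(0)$.*

*Proof.* The first claim follows from (3.6) and Lemma 3.2. If $b<b_c$, choose an open interval $O\subset(0,\beta_0)$ on which $I>b$. Starting from $0$, wait until $\varphi$ reaches the midpoint of $O$, observe until it leaves $O$, and then wait until $\varphi\ge\beta_0$ and stop. In (3.1) with $F=F_0$, the second term vanishes and the third is negative. ∎

## 4. A candidate for the value function

In this section and the next we assume that $\nu_1\le\nu_0$. Then $\kappa$ is a finite measure on $(0,1]$.

### The value of $A$

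Where it is optimal to wait, we expect that $H_F=0$. Differentiating this equation gives $-F''=w_0$, where $w_0(x)=a/(\lambda(1+x))$. Define
$$\Phi(p)=\tfrac12\rho^2p^2+\int\chi\big(1+p(\ell-1)\big)\,\nu(d\ell),\qquad\chi(y)=y\log y-y+1.\tag{4.1}$$
This function is continuous and strictly increasing on $[0,1]$, with $\Phi(0)=0$. Applying $J$ to $(1+x)\log(1+x)$ gives
$$\mathcal Kw_0(x)=\frac a\lambda(1+x)\,\Phi\Big(\frac x{1+x}\Big).\tag{4.2}$$
This identity holds whenever $\nu$ has bounded support. In the present case $(1+x)I=\mathcal Kw_0$ on $[0,\beta_0]$, so
$$b_c=\frac a\lambda\,\Phi\Big(\frac\lambda{a+\lambda}\Big).\tag{4.3}$$

Suppose from now on in this section that $b<b_c$. Define $A\in(0,\lambda/(a+\lambda))$ by
$$a\Phi(A)=\lambda b.\tag{4.4}$$
The function $z=\mathcal Kw_0-b(1+x)$ is negative on $[0,\alpha)$, vanishes at $\alpha$, and increases on $[\alpha,\infty)$.

### Solving the equation above $A$

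Where it is optimal to observe, we expect that $H_F=Z_F$. We take $H=H_F$ as the unknown. Since $-F''=w:=(a-H')/(\lambda(1+x))$, the equation becomes
$$H(x)+b(1+x)=\frac{x^2}\lambda\int_{(0,1]}\frac{a-H'(xs)}{1+xs}\,\kappa(ds)\quad(x>\alpha),\qquad H=0\text{ on }[0,\alpha].\tag{4.5}$$
The right-hand side is $\mathcal Kw(x)$.

**Lemma 4.1.** *There is a Lipschitz function $H$, with $0\le H'\le a$, that satisfies (4.5) almost everywhere.*

*Proof.* Suppose first that $\rho=0$ and that $\nu$ is finite. For locally bounded $f$,
$$\mathcal Kf(x)=\int\nu(d\ell)\int_{\ell x}^x(y-\ell x)f(y)\,dy .$$
This is locally Lipschitz, with derivative
$$(\mathcal Kf)'(x)=cxf(x)-\int_0^xk(y/x)f(y)\,dy,$$
where $c=\int(1-\ell)\nu(d\ell)$ and $k(s)=\int_{(0,s)}\ell\,\nu(d\ell)$.

Equation (4.5) reads $H=z-\mathcal K(w_0-w)$, and both sides vanish at $\alpha$. It is therefore equivalent to
$$\Big(1+\frac{cx}{\lambda(1+x)}\Big)H'(x)=z'(x)+\int_\alpha^x\frac{k(y/x)}{\lambda(1+y)}H'(y)\,dy.$$
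This is a Volterra equation of the second kind, with a bounded nonnegative kernel and a nonnegative source. Its Neumann series gives a unique locally bounded solution, and $H'\ge0$. Differentiating (4.5) in its original form gives
$$\big(\lambda(1+x)+cx\big)w(x)=a+b+\int_0^xk(y/x)w(y)\,dy,\qquad x>\alpha.$$
Since $w=w_0>0$ on $[0,\alpha]$, this is a second equation of the same type. Hence $w\ge0$, that is, $H'\le a$.

In general, replace $(\rho,\nu)$ by $(0,\nu^{(n)})$, where
$$\nu^{(n)}=\nu|_{(0,1-1/n]}+\rho^2n^2\delta_{1-1/n}.$$
The corresponding measures $\kappa_n$ converge weakly to $\kappa$ on $[0,1]$. By (4.2), $\Phi_n\to\Phi$ on $[0,1)$, and so $\alpha_n\to\alpha$. The solutions $H_n$ satisfy $0\le H_n'\le a$. Along a subsequence, they converge locally uniformly to a function $H$ with the same bounds, and then $w_n\to w$ weak-$*$.

For $\alpha<x_1<x_2$ and large $n$,
$$\int_{x_1}^{x_2}\frac{H_n(x)+b(1+x)}{x^2}\,dx=\int\Big(\frac1s\int_{sx_1}^{sx_2}w_n(y)\,dy\Big)\kappa_n(ds).$$
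The integrand on the right extends continuously to $s\in[0,1]$. It converges uniformly, because the primitives of $w_n$ converge locally uniformly and $w_n=w=w_0$ on $[0,\alpha/2]$. Passing to the limit proves (4.5). ∎

Fix any $H$ as in Lemma 4.1. Since $w$ is bounded and $K$ is integrable, $x\mapsto x^2\int w(xs)K(s)\,ds$ is continuous. If $\rho>0$, (4.5) then shows that $w$ has a continuous version on $[\alpha,\infty)$, which we use. Whether or not $\rho>0$, equation (4.5) now holds for every $x\ge\alpha$.

### Determining $B$

**Lemma 4.2.** *We have $H>0$ on $(\alpha,\infty)$, and the nondecreasing function $m(x)=ax-H(x)$ is unbounded.*

*Proof.* If $H(x)=0$ for some $x>\alpha$, then $H=0$ on $[0,x]$. Equation (4.5) then gives $z(x)=0$, which is false.

Suppose that $m(x)=\lambda\int_0^x(1+y)w(y)\,dy\le c$ for all $x$. By (4.5), $\mathcal Kw(x)\ge bx$ for $x>\alpha$. For $R>\alpha$, it follows that
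$$b\le\frac1R\int_R^{2R}\frac{\mathcal Kw(x)}x\,dx\le2\int\frac{\kappa(ds)}s\int_{sR}^{2sR}w(y)\,dy\le\frac{2c}\lambda\int\frac{\kappa(ds)}{s(1+sR)}.$$
By (3.3), the right-hand side tends to $0$ as $R\to\infty$, a contradiction. ∎

We can therefore impose smooth fit by setting
$$\beta=\min\{x:ax-H(x)=\lambda\},\qquad B=\frac\beta{1+\beta}.\tag{4.6}$$
Note that $\alpha<\beta_0<\beta$.

**Proposition 4.3 (Candidate value function).** *Define $F$ by (3.4), with $m=ax-H$ and $\beta$ as in (4.6). Then $F\in\mathcal C$, $F<1$ on $[0,\beta)$, and*
$$H_F=0>Z_F\ \text{ on }[0,\alpha),\qquad H_F=Z_F=H\ \text{ on }[\alpha,\beta],\qquad H_F>\max(0,Z_F)\ \text{ on }(\beta,\infty).$$

*Proof.* Since $m<\lambda$ on $[0,\beta)$, we have $F<1$ there. By (3.5), $H_F=H$ and $F''=-w$ on $[0,\beta]$. Thus $F\in\mathcal C$, and $F$ is concave and nondecreasing. As $\kappa$ is carried by $(0,1]$, we have $-JF=\mathcal Kw$ on $[0,\beta]$. So $Z_F=z$ on $[0,\alpha]$ and $Z_F=H$ on $[\alpha,\beta]$.

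For $x>\beta$, the argument of (3.7) gives $-JF(x)\le-JF(\beta)$. Hence
$$Z_F(x)<Z_F(\beta)=a\beta-\lambda<ax-\lambda=H_F(x),$$
and $a\beta-\lambda>0$. ∎

## 5. The value function

**Theorem 5.1.** *Suppose that $\nu_1\le\nu_0$, and let $b_c$ be given by (4.3).*

(a) *Case where $b<b_c$. Define $A$ by (4.4), $H$ by Lemma 4.1, and $B$ by (4.6). Then $V(\pi)=1-\pi$ for $\pi\ge B$, and*
$$V(\pi)=1-B+\frac1\lambda\int_\pi^B\Big[\frac{ap}{1-p}-H\Big(\frac p{1-p}\Big)\Big]dp\qquad\text{for }\pi\le B.\tag{5.1}$$
*A control system is optimal if and only if it follows the $(A,B)$-policy, and such a system exists. Every optimal system has $h_t=1_{\{\pi_t>A\}}$ for almost every $t<\tau$, and the law of $(\pi_{t\wedge\tau})$ is the same for all of them.*

(b) *Case where $b\ge b_c$. It is optimal never to observe and to stop at $B=\lambda/(a+\lambda)$. The same formulas for $V$ hold with $H=0$.*

In particular, $\beta$ and the restriction of $H$ to $[0,\beta]$ do not depend on the solution chosen in Lemma 4.1.

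The main remaining task is to construct a system that follows the policy. We use reflection and a time change, as is done for sticky diffusions in [12] and for sticky Lévy processes in [15]. In our case the process can also jump across the boundary, and may do so infinitely often in a bounded time interval.

### Schedules

A *schedule* is a function $T_t=\int_0^th_s\,ds$ with $0\le h\le1$. Fix $x\ge0$ and a positive càdlàg function $\tilde L$ without upward jumps, with $\tilde L_0=1$. Each schedule defines a path $\varphi$ through (2.3), with $L=\tilde L\circ T$.

For $\delta\ge0$, call $T$ a *$\delta$-schedule* if $h=0$ a.e. on $\{\varphi<\alpha\}$ and $h=1$ a.e. on $\{\varphi>\alpha+\delta\}$. For $\delta>0$ such schedules exist: observe until $\varphi\le\alpha$, wait until $\varphi=\alpha+\delta$, and repeat. Put $\Lambda_s=e^{\lambda s}\tilde L_s$.

**Lemma 5.2.** *There is exactly one $0$-schedule $T^*$. It satisfies*
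$$\varphi^*_{S^*_s}\ge\alpha\sup_{r\le s}\Lambda_s/\Lambda_r.\tag{5.2}$$
*If $T^\delta$ are $\delta$-schedules and $\delta\to0$, then $T^\delta\to T^*$ locally uniformly. Moreover, for each càdlàg function $f$, we have $f(T^\delta_t)\to f(T^*_t)$ for all but countably many $t$.*

*Proof.* Let $T$ be a $\delta$-schedule. Then $T_\infty=\infty$, since otherwise $\varphi_t\to\infty$, which forces $h=1$ eventually. Put
$$g(s)=x+\lambda\int_0^s\Lambda_r^{-1}dr,\qquad c=g+1/\Lambda,\qquad\Delta_t=\varphi_t/\Lambda_{T_t}-g(T_t).$$
By (2.3), $\Delta$ is absolutely continuous, $\Delta_0=0$, and
$$\Delta'_t=\lambda(1-h_t)\big(\Delta_t+c(T_t)\big)\ge0.\tag{5.3}$$

Every right neighbourhood of $S_s$ contains a set of positive measure on which $h>0$. By right-continuity, $\varphi_{S_s}\ge\alpha$. Since $\varphi_t/\Lambda_{T_t}$ is nondecreasing, (5.2) holds for every $\delta$-schedule.

Let $R_s=\Delta_{S_s}$ and $R^*_s=\sup_{r\le s}(\alpha/\Lambda_r-g(r))^+$. Then
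$$R^*_s\le R_s\le R^*_s+\delta\sup_{r\le s}\Lambda_r^{-1}.\tag{5.4}$$
The first inequality follows from $\varphi_{S_r}\ge\alpha$. The second holds because $\Delta$ increases only when $\varphi\le\alpha+\delta$.

Now use (5.3) to change variables in $S_s-s=\int_0^{S_s}(1-h_t)\,dt$. This gives
$$S_s=s+\int_0^{R_s}\frac{dv}{\lambda(v+c(\gamma(v)))},\qquad\gamma(v)=\inf\{r:R_r\ge v\}.\tag{5.5}$$
Define $\gamma^*$ and $S^*$ by (5.5) with $R^*$ in place of $R$, and let $T^*_t=\inf\{s:S^*_s\ge t\}$. This is a schedule, because $S^*_s-s$ is nondecreasing. By (5.4), any $0$-schedule equals $T^*$.

Let $\delta\to0$, and fix $s_0$. For $0<v<R^*_{s_0}$, (5.4) gives $\gamma^*(v-O(\delta))\le\gamma^\delta(v)\le\gamma^*(v)$. As $\gamma^*$ is left-continuous, $\gamma^\delta(v)\to\gamma^*(v)$. The two are eventually equal if $v$ is interior to an interval on which $\gamma^*$ is constant. Since $c$ has countably many discontinuities, $c(\gamma^\delta(v))\to c(\gamma^*(v))$ for all but countably many $v$. By bounded convergence, $S^\delta\to S^*$ uniformly on $[0,s_0]$.

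It follows that $T^\delta\to T^*$, and that $T^\delta_t=s$ eventually whenever $S^*_{s-}<t<S^*_s$. This proves the claim about $f$. In particular, on bounded intervals, $\varphi^\delta\to\varphi^*$ boundedly a.e. and $h^\delta\to h^*$ weakly. We may therefore pass to the limit in
$$\int h^\delta(\alpha-\varphi^\delta)^+dt=\int(1-h^\delta)(\varphi^\delta-\alpha-\delta)^+dt=0.$$
So $T^*$ is a $0$-schedule. ∎

A schedule that obeys the rule with $\delta=0$ on $[0,t]$ can be continued to a $0$-schedule, by applying the lemma from time $t$. It therefore agrees with $T^*$ on $[0,t]$.

*Proof of Theorem 5.1.* Part (b) is Lemma 3.3. We prove (a).

For the random process $\tilde L$ of Lemma 3.1, $\log\Lambda$ is a Lévy process without positive jumps. It is not nonincreasing, since $E\Lambda_s=e^{\lambda s}$. Such a process enters $(0,\infty)$ immediately [5, Theorem VII.1]. By time reversal and (5.2), $\varphi^*_{S^*_s}>\alpha$ a.s. for each $s>0$. Hence
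$$\int h^*_t1_{\{\varphi^*_t=\alpha\}}dt=\int1_{\{\varphi^*_{S^*_s}=\alpha\}}ds=0,\qquad\text{so that}\qquad h^*=1_{\{\varphi^*>\alpha\}}\ \text{a.e.}\tag{5.6}$$

*Existence.* Take independent copies $\tilde\xi$ and $\xi'$ of $\xi$, and construct $\tilde L$ and $T^*$ from $\tilde\xi$. By (5.5), $S^*_s$ depends only on $\tilde L|_{[0,s]}$, so each $T^*_t$ is a stopping time for $\tilde\xi$. Let $(\mathcal G_t)$ be the usual augmentation of $\mathcal F^{\tilde\xi}_{T^*_t}\vee\mathcal F^{\xi'}_t$, and set
$$h_t=1_{\{\varphi^*_{t-}>\alpha\}},\qquad\xi_t=\tilde\xi_{T^*_t}+\int_0^t(1-h_s)\,d\xi'_s.$$
Then $e^{iv\cdot\xi_t-t\psi(v)}$ is the product of two factors. The first is the martingale $\exp(iv\cdot\tilde\xi_{T^*_t}-T^*_t\psi(v))$. The second is a martingale conditionally on $\tilde\xi$. So the product is a martingale, and $\xi$ is a $(\mathcal G_t)$-Lévy process with the required law. It defines $(W,N)$, and $M=\int h\,dM^1=\tilde M\circ T^*$. With $\tau=\tau_\beta:=\inf\{t:\varphi_t\ge\beta\}$, this system follows the $(A,B)$-policy.

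*Optimality.* Let $F$ be as in Proposition 4.3. The last two terms of (3.1) are always nonnegative, and they vanish for any system that follows the policy. Hence $U=F$, which is (5.1).

*Uniqueness.* For any control and $x<\beta$, we have $\varphi\le\beta$ up to time $\tau_\beta$, so (2.4) gives $E\tau_\beta\le\beta/\lambda$. Consider an optimal system. The last two terms of (3.1) vanish, so $\tau\ge\tau_\beta$. Also, for a.e. $t<\tau$, we have $\varphi_t\le\beta$, with $h_t=0$ if $\varphi_t<\alpha$ and $h_t=1$ if $\varphi_t>\alpha$.

On $\{\tau>\tau_\beta\}$, we would have
$$\varphi_{\tau_\beta+t}\ge\beta e^{\lambda t}L^1_{\tau_\beta+t}/L^1_{\tau_\beta}$$
for small $t$. The right-hand side exceeds $\beta$ immediately, and by right-continuity it does so on a set of positive measure. Thus $\tau=\tau_\beta$, and the system follows the policy. Finally, set $h=1$ after $\tau$ and apply Lemmas 3.1 and 5.2. They give $T=T^*$ on $[0,\tau]$. Together with (5.6), this proves the last assertions of (a). ∎

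## 6. Likelihood ratios with upward jumps

### Failure of the two-threshold policy

**Theorem 6.1.** *Suppose that $\nu((1,\infty))>0$. If $\lambda/a$ is large enough, then there is $b_0<b_c$ such that the problem has no two-threshold solution for any $b\in(b_0,b_c)$. Here $b_c$ is as in Lemma 3.3.*

*Proof.* For $0<x\le\beta_0$, (3.2) gives
$$\frac\lambda aI(x)=\frac x{1+x}\int_{(0,\beta_0/x]}\frac x{1+xs}\,\kappa(ds).\tag{6.1}$$
Let $\beta_0=\lambda/a\to\infty$. By (3.3),
$$\frac\lambda a\big(I(\beta_0/2)-I(\beta_0)\big)\to\int_1^2\frac{K(s)}s\,ds>0.$$
So $I(\beta_0)<b_c$ when $\lambda/a$ is large. Fix such $\lambda$ and $a$, and choose $b_1\in(I(\beta_0),b_c)$. By continuity and (3.7), there is $x_1\in(0,\beta_0)$ such that $I\le b_1$ on $[x_1,\infty)$.

Let $b\in(b_1,b_c)$, and suppose that there is a two-threshold solution, with odds $\alpha$ and $\beta$. Since $U\le F_0<1$ on $[0,\beta_0)$, we have $\beta\ge\beta_0$. If $\alpha\ge x_1$, then (3.1) and (3.6) give $U(0)\ge F_0(0)$, contrary to Lemma 3.3. So $\alpha<x_1$.

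Start from the midpoint $x_2$ of $(x_1,\beta_0)$. The policy observes at full rate until the exit time $\zeta$ from this interval. The number $c=E\int_0^\zeta e^{-\lambda t}dt$ is positive and does not depend on $b$, $\alpha$ or $\beta$. By (3.1) and (3.6),
$$0\ge U(x_2)-F_0(x_2)\ge c\,(b-b_1)-\frac{1+x_1}\lambda(b_c-b).$$
This is impossible for $b$ close to $b_c$. ∎

Theorems 5.1 and 6.1 give the characterization announced in the introduction.

**Corollary 6.2.** *The problem has a two-threshold solution for all $\lambda,a,b>0$ if and only if $\nu_1\le\nu_0$.*

### Arbitrarily many thresholds

One might hope that a second waiting interval, just below $B$, is the only new feature. This is false already in the simplest example.

**Theorem 6.3.** *Let $X$ be a Poisson process whose intensity changes from $\mu_0>0$ to $\mu_1>\mu_0$, and let $\lambda=\mu_1-\mu_0$. For every $n\ge1$, there are $a,b>0$ and disjoint nonempty open intervals*
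$$O_0<O_1<\dots<O_{2n}\qquad\text{in }\big(0,\lambda/(a+\lambda)\big)$$
*with the following property. For every $\pi$, an optimal strategy exists. No optimal control system stops below $\lambda/(a+\lambda)$. In every optimal control system, for a.e. $t<\tau$, we have $h_t=0$ when $\pi_t\in O_j$ with $j$ even, and $h_t=1$ when $\pi_t\in O_j$ with $j$ odd.*

*Proof.* Here $\rho=0$ and $\nu=\mu_0\delta_\ell$, with $\ell=\mu_1/\mu_0$. The function $I$ is Lipschitz and vanishes on $[\beta_0,\infty)$.

*Step 1: the solution for all $a$ and $b$.* Let $q(x)=\mu_0(1+\ell x)/(1+x)$, which lies in $[\mu_0,\mu_1]$. Let $Y$ be the continuous function that vanishes on $[\beta_0,\infty)$ and solves
$$-\lambda Y'=q\Psi^+,\qquad\Psi(x)=\frac{I(x)-b}{q(x)}+Y(\ell x)-Y(x).\tag{6.2}$$
Read from right to left, this is a delay equation with Lipschitz right-hand side, so Picard iteration gives a unique solution. It is nonnegative and nonincreasing. Since $\Psi<0$ on $[\beta_0,\infty)$, equation (6.2) holds on all of $[0,\infty)$, and $Y'$ is Lipschitz.

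Put $F=F_0-(1+x)Y$. Then $F\in\mathcal C$ and $F\le F_0$. Because $\mu_0(\ell-1)=\lambda$,
$$D\big((1+x)Y\big)=\lambda(1+x)^2Y',\qquad J\big((1+x)Y\big)=(1+x)\big[q\,(Y(\ell x)-Y(x))-\lambda xY'\big].$$
With (3.6) and (6.2), this yields
$$H_F=(ax-\lambda)^++(1+x)^2q\Psi^+,\qquad H_F-Z_F=(ax-\lambda)^++(1+x)q\Psi^-.$$

Consider the rule that observes when $\Psi(\varphi_{t-})>0$ and stops when $\varphi\ge\beta_0$. Between jumps, $\varphi$ moves with speed $\lambda$ on $\{\Psi>0\}$ and with speed $\lambda(1+\varphi)$ elsewhere. The speed is bounded below, so the motion is well defined by separation of variables, and the rule is a strategy. By (3.1), it is optimal and $U=F$.

The same identity shows that every optimal system observes on $\{\Psi>0\}$, waits on $\{\Psi<0\}$, and does not stop below $\beta_0$. As $\Psi$ is continuous, it remains to choose $a$ and $b$ so that $\Psi$ takes the signs $-,+,\dots,+,-$ at $2n+1$ successive points of $(0,\beta_0)$.

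*Step 2: rescaling.* Let $\gamma=\ell^{-n-1}$. For small $\varepsilon>0$, take
$$a=\lambda\varepsilon,\qquad b=\varepsilon\,\Phi\Big(\frac\gamma{\gamma+\varepsilon}\Big),$$
and write $x=s/\varepsilon$, so that $\beta_0$ corresponds to $s=1$. The function $\Phi$ of (4.1) is smooth, with $\Phi'(1)=\lambda\log\ell>0$. Put $c_\varepsilon=\varepsilon^2\Phi'(1)/\mu_1$ and
$$f_\varepsilon(s)=\frac{I(x)-b}{c_\varepsilon q(x)},\qquad y_\varepsilon(s)=\frac{Y(x)}{c_\varepsilon},\qquad f(s)=\frac1\gamma-\frac1s .$$
Then (6.2) becomes
$$-y_\varepsilon'(s)=\frac{q(x)}{\lambda\varepsilon}\big(f_\varepsilon(s)+y_\varepsilon(\ell s)-y_\varepsilon(s)\big)^+.\tag{6.3}$$

By (4.2) and (6.1), $I(x)\le\varepsilon\Phi(s/(s+\varepsilon))$, with equality for $s\le1/\ell$. Expanding $\Phi$ at $1$, we obtain, uniformly as $\varepsilon\to0$,
$$f_\varepsilon=f+o(1)\ \text{ on }[\gamma,1/\ell],\qquad f_\varepsilon\le f+o(1)\ \text{ on }[\gamma,1].\tag{6.4}$$
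Fix $\eta\in(1,\ell)$. For $s\ge\eta/\ell$, formula (6.1) gives
$$I(x)/\varepsilon\le\int_1^{\ell/\eta}\frac{K(r)}r\,dr<\int_1^\ell\frac{K(r)}r\,dr=\Phi(1)=\lim_{\varepsilon\to0}b/\varepsilon.$$
Thus, for small $\varepsilon$,
$$f_\varepsilon<0\ \text{ on }[\eta/\ell,1].\tag{6.5}$$

*Step 3: the limit is a staircase.* We claim that, for $0\le k\le n$ and $s\in(\ell^{-k-1},\ell^{-k})$,
$$y_\varepsilon(s)\to\Sigma_k:=\sum_{j=1}^kf(\ell^{-j}).\tag{6.6}$$

For the upper bound, suppose that $y_\varepsilon(s)>0$. Let $s_1\ge s$ be the last point at which $y_\varepsilon$ takes the value $y_\varepsilon(s)$. By (6.3) and continuity,
$$y_\varepsilon(s)=y_\varepsilon(s_1)\le f_\varepsilon(s_1)+y_\varepsilon(\ell s_1).$$
Since $y_\varepsilon(\ell s_1)<y_\varepsilon(s_1)$, we have $f_\varepsilon(s_1)>0$. Repeat the argument from $\ell s_1$, until $y_\varepsilon$ vanishes. We obtain $y_\varepsilon(s)\le\sum_jf_\varepsilon(s_j)$, where $s_{j+1}\ge\ell s_j$ and all terms are positive.

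By (6.5), the $j$th point from the end is less than $\eta\ell^{-j}$. If $\eta\ell^{-k-1}<s$, there are therefore at most $k$ points. As $f$ is increasing and nonnegative on $[\gamma,1]$, (6.4) gives
$$\limsup_{\varepsilon\to0}y_\varepsilon(s)\le\sum_{j=1}^kf(\eta\ell^{-j}).$$
Now let $\eta\downarrow1$.

For the lower bound we use induction on $k$, the case $k=0$ being clear. Take $s<s'<s''<\ell^{-k}$. On $[s',s'']$, the function $f_\varepsilon+y_\varepsilon(\ell\,\cdot)$ is at least $f(s')+\Sigma_{k-1}-o(1)$. Comparison in (6.3) gives
$$y_\varepsilon(s)\ge y_\varepsilon(s')\ge\big(f(s')+\Sigma_{k-1}-o(1)\big)\big(1-e^{-\mu_0(s''-s')/(\lambda\varepsilon)}\big).$$
Letting $\varepsilon\to0$ and then $s'\uparrow\ell^{-k}$ proves (6.6).

*Step 4: the signs.* Let $r_k=\ell^{-k-1/2}$. For $1\le k\le n$, (6.4) and (6.6) give
$$\Psi(r_k/\varepsilon)/c_\varepsilon\to f(r_k)+\Sigma_{k-1}-\Sigma_k=f(r_k)-f(\ell^{-k})<0.$$
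Also $\Psi(r_0/\varepsilon)<0$ for small $\varepsilon$, by (6.5). On the other hand,
$$y_\varepsilon(r_k)-y_\varepsilon(r_{k-1})\to f(\ell^{-k})>0.$$
So, by (6.2), $\Psi$ is positive somewhere between $r_k/\varepsilon$ and $r_{k-1}/\varepsilon$. This gives the required $2n+1$ points. ∎

## 7. The strong formulation

**Theorem 7.1.** *In every Lévy model, $U^{\rm s}=U$. This value is approached by strategies that, at each time $k\varepsilon$, use only $k$ and $\pi_{k\varepsilon}$ to decide whether to stop, to wait for time $\varepsilon$, or to observe for time $\varepsilon$.*

**Theorem 7.2.** *Suppose that $\nu_1\le\nu_0$, $b<b_c$ and $\pi<B$.*

(a) *If $\rho=0$ and $\int(1-\ell)\nu(d\ell)<\infty$, there is an optimal strategy that switches finitely many times.*

(b) *If $\rho>0$, there is no optimal strategy.*

### Almost optimal strategies

*Proof of Theorem 7.1.* Fix a control system. Since $C_x(h,\tau\wedge t_0)\to C_x(h,\tau)$ as $t_0\to\infty$, we may assume that $\tau\le t_0$. Set $h=1$ after $\tau$.

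For $i\in\{0,1\}$, let
$$\mathcal T_iG(x)=E\Big[\int_0^\varepsilon e^{-\lambda t}\big(a\varphi_t+bi(1+\varphi_t)\big)dt+e^{-\lambda\varepsilon}G(\varphi_\varepsilon)\Big],$$
computed with $h\equiv i$ and $\varphi_0=x$. Put $n=\lceil t_0/\varepsilon\rceil+1$, $G_n=1$, and
$$G_k=\min(1,\mathcal T_0G_{k+1},\mathcal T_1G_{k+1}).$$
Choosing a minimizing action at each step gives a strategy of the stated kind, with cost $G_0(x)$. It suffices to show that $\limsup_{\varepsilon\to0}G_0(x)\le C_x(h,\tau)$.

We keep the process $\tilde L$ of Lemma 3.1 and reschedule it. Let $u_j=\varepsilon\lceil S_{j\varepsilon}/\varepsilon\rceil$, so that $u_{j+1}\ge u_j+\varepsilon$. Let $h^\varepsilon$ be the indicator of $\bigcup_{j\ge0}(u_j,u_j+\varepsilon]$, and let $T^\varepsilon$ be its schedule. Define $\varphi^\varepsilon$ by (2.3) with $L=\tilde L\circ T^\varepsilon$, and put $\tau^\varepsilon=\varepsilon\lceil\tau/\varepsilon\rceil+\varepsilon$. Let $C^\varepsilon$ be the expression (2.2) for these objects.

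The variables $u_j$ and $\varphi^\varepsilon_{u_j}$ are $\mathcal G_{S_{j\varepsilon}}$-measurable. So is the event $\{u_j<\tau^\varepsilon\}$, because it contains $\{\tau\ge S_{j\varepsilon}\}$. The process $\tilde L_{j\varepsilon+\cdot}/\tilde L_{j\varepsilon}$ is independent of this $\sigma$-field. On each waiting step before $\tau^\varepsilon$, use $G_k\le\mathcal T_0G_{k+1}$ pathwise. On the step that begins at $u_j$, use $G_k\le\mathcal T_1G_{k+1}$ conditionally on $\mathcal G_{S_{j\varepsilon}}$. Summing, and using $G_k\le1$ at time $\tau^\varepsilon$, gives $G_0(x)\le C^\varepsilon$.

By construction, $T_{(t-\varepsilon)^+}\le T^\varepsilon_t\le T_t+\varepsilon$. Hence $h^\varepsilon\to h$ weakly. If $T$ is constant just to the left of $t$, then $T^\varepsilon_t\ge T_t$ eventually. By right-continuity, $\tilde L_{T^\varepsilon_t}\to\tilde L_{T_t}$ for all but countably many $t$, and so $\varphi^\varepsilon\to\varphi$ almost everywhere.

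Both $T_t$ and $T^\varepsilon_t$ are bounded $(\mathcal G_{S_s})$-stopping times. Optional sampling in (2.3) therefore gives
$$E\varphi^\varepsilon_t=E\varphi_t=(1+x)e^{\lambda t}-1.$$
By Scheffé's lemma, $\varphi^\varepsilon\to\varphi$ in $L^1(dt\otimes dQ)$ on bounded time intervals. Since $\tau^\varepsilon\to\tau$, we conclude that $C^\varepsilon\to C_x(h,\tau)$. ∎

### Optimal strategies

*Proof of Theorem 7.2(a).* Observe until $\varphi$ falls below $\alpha$, wait until it returns to $\alpha$, and repeat. Stop at $\tau_\beta$.

The Lévy process $\lambda t+\log L^1_t$ has bounded variation and drift $\lambda+\int(1-\ell)\nu(d\ell)>0$. Its ratio to $t$ converges a.s. to this drift as $t\downarrow0$ [16, Theorem 43.20]. The observation periods that start from $\alpha$ therefore have positive lengths. These lengths are i.i.d., so the switching times do not accumulate. The rule thus defines a strategy that follows the $(A,B)$-policy, and $\tau_\beta<\infty$. ∎

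For sticky Brownian motion, the absence of strong solutions is due to Chitashvili [6]; see also [17, 3, 11]. From this literature we borrow the idea of comparing approximations that are driven by the same noise.

*Proof of Theorem 7.2(b).* Suppose that $(h,\tau)$ is an optimal strategy. By Theorem 5.1, $\tau=\tau_\beta$, and we may take $h_t=1_{\{\varphi_{t-}>\alpha\}}$ up to time $\tau$.

*Step 1: an exit estimate.* We use the following fact [5, Theorem VII.8], [13, Lemmas 3.1 and 3.2]. A Lévy process without positive jumps and with Gaussian coefficient $\rho>0$, started from $u\in(0,v)$, reaches $v$ before going below $0$ with probability $\mathcal W(u)/\mathcal W(v)$. The scale function $\mathcal W$ is strictly increasing, and $\mathcal W(u)\sim2u/\rho^2$ as $u\downarrow0$.

While we observe above $\alpha$, the increments of $\log\varphi$ are at most those of $\log L^1_t+\lambda(1+1/\alpha)t$. Consequently, for $\alpha<x'<y$, observation from $x'$ reaches $y$ before $[0,\alpha]$ with probability at most
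$$\frac{\mathcal W(\log(x'/\alpha))}{\mathcal W(\log(y/\alpha))}.\tag{7.1}$$
This bound is less than $1$, and is $O(x'-\alpha)$ as $x'\downarrow\alpha$.

In particular, $\zeta=\inf\{t:\varphi_t\le\alpha\}$ is less than $\tau$ with positive probability. Fix $y\in(\alpha,\beta)$. As $\tau<\infty$ and $\varphi$ has no upward jumps, there is $t_0$ for which the event
$$\Omega_0=\{\tau>t_0,\text{ and }\varphi>y\text{ on a subset of }(\zeta,t_0)\text{ of positive measure}\}$$
has positive probability.

*Step 2: two approximations.* For $i\in\{0,1\}$, define an on–off control $h^{i,\varepsilon}$, driven by the same noise $\xi$, with odds process $\varphi^{i,\varepsilon}$. Call its observation periods *runs*.

- If $x>\alpha$, a run starts at time $0$.
- A run ends as soon as $\varphi^{i,\varepsilon}\le\alpha$.
- A new run starts at a positive time $t\in(2\mathbb Z+i)\varepsilon$ if the control was off throughout $(t-\varepsilon,t]$ and $\varphi^{i,\varepsilon}_t>\alpha$.

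This gives a $\delta$-schedule with $\delta=(1+\alpha)(e^{3\lambda\varepsilon}-1)$. We claim that, in probability on $\{\tau>t_0\}$,
$$\varphi^{i,\varepsilon}\to\varphi\ \text{ in measure on }[0,t_0],\qquad\int_0^{t_0}|h^{i,\varepsilon}-h|\,dt\to0.\tag{7.2}$$

Regard $\xi$, $\eta=(T,\varphi)$ and $\eta^{i,\varepsilon}=(T^{i,\varepsilon},\varphi^{i,\varepsilon})$ as random elements of Polish spaces of functions on $[0,t_0]$, with a metric $d$ for convergence in measure. Since $(h,\tau)$ is a strategy, there are a Borel set $\Gamma$ and a Borel map $\Theta$ such that, almost surely, $\{\tau>t_0\}=\{\xi\in\Gamma\}$ and $\eta=\Theta(\xi)$ on this event.

Continue $h$ after $\tau\wedge t_0$ so that both clocks diverge, and take $\tilde\xi,\hat\xi$ from Lemma 3.1(b). Put
$$\xi^*_t=\tilde\xi_{T^*_t}+\hat\xi_{t-T^*_t},\qquad\eta^*=(T^*,\varphi^*).$$
On $\{\tau>t_0\}$, we have $(\xi^*,\eta^*)=(\xi,\eta)$.

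Now apply Lemma 3.1(b) to $h^{i,\varepsilon}$, continued similarly after $t_0$. It shows that $(\xi,\eta^{i,\varepsilon})$ has the law of the pair given by the last display, with $T^*$ replaced by the schedule that the above rules produce from $\tilde L$. This pair converges a.s. to $(\xi^*,\eta^*)$. Indeed, Lemma 5.2 applies to the terms that involve $\tilde\xi$. For each $t$, the time $t-T^*_t$ is independent of $\hat\xi$, and so is a.s. a continuity point of $\hat\xi$.

Thus $(\xi,\eta^{i,\varepsilon})$ converges in law to $(\xi^*,\eta^*)$, and $\xi^*$ has the law of $\xi$. The events $\{\xi\in\Gamma\}\subset\{\xi^*\in\Gamma\}$ then have equal probability. So $\eta^*=\Theta(\xi^*)$ a.s. on $\{\xi^*\in\Gamma\}$.

By Lusin's theorem, $\Gamma$ is exhausted, up to arbitrarily small probability, by compact sets $\Gamma'$ on which $\Theta$ is continuous. For $c>0$, the set
$$\{(u,v):u\in\Gamma',\ d(\Theta(u),v)\ge c\}$$
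is closed and is null for the limit law. By the portmanteau theorem, $\eta^{i,\varepsilon}\to\eta$ in probability on $\{\tau>t_0\}$. Convergence of the schedules gives weak convergence of $h^{i,\varepsilon}$ to $h$. Since $|h^{i,\varepsilon}-h|=(1-2h)(h^{i,\varepsilon}-h)$, this proves (7.2).

*Step 3: the contradiction.* Call a run that starts at a time $t>0$ *nested* if the other control is on throughout $(t-\varepsilon,t]$. Each nested run that starts before $t_0$ accounts for a separate interval of length $\varepsilon$ on which $h^{0,\varepsilon}\ne h^{1,\varepsilon}$. Fix $c>0$. By (7.2), on $\Omega_0$ and outside an event of probability $o(1)$, both of the following hold:

- at most $c/\varepsilon$ nested runs start before $t_0$;
- at some time in $(\zeta,t_0)$, both $\varphi^{0,\varepsilon}$ and $\varphi^{1,\varepsilon}$ exceed $y$.

For small $\varepsilon$ we have $y>\alpha+\delta$, so both controls are in a run at that time. The three odds processes agree up to time $\zeta$. Hence these two runs started at grid points of different parity, and the later one is nested.

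It follows that one of the first $c/\varepsilon$ nested runs reaches $y$. Each of these runs starts at a stopping time, from a level in $(\alpha,\alpha+\delta]$. By (7.1), it reaches $y$ with conditional probability at most $C\varepsilon$, where $C$ does not depend on $c$ or $\varepsilon$. Therefore $Q(\Omega_0)\le Cc+o(1)$. As $c$ is arbitrary, $Q(\Omega_0)=0$, which contradicts Step 1. ∎

## References

[1] Balmer, D. W. (1975). On a quickest detection problem with costly information. *J. Appl. Probab.* **12** 87–97.

[2] Banerjee, T. and Veeravalli, V. V. (2012). Data-efficient quickest change detection with on-off observation control. *Sequential Anal.* **31** 40–77.

[3] Bass, R. F. (2014). A stochastic differential equation with a sticky point. *Electron. J. Probab.* **19**, no. 32.

[4] Bayraktar, E., Ekström, E. and Guo, J. (2020). Disorder detection with costly observations. arXiv:2002.00930.

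[5] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[6] Chitashvili, R. (1997). On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion. *Proc. A. Razmadze Math. Inst.* **115** 17–31.

[7] Dalang, R. C. and Shiryaev, A. N. (2015). A quickest detection problem with an observation cost. *Ann. Appl. Probab.* **25** 1475–1512.

[8] Dayanik, S., Poor, H. V. and Sezer, S. O. (2008). Multisource Bayesian sequential change detection. *Ann. Appl. Probab.* **18** 552–590.

[9] Dayanik, S. and Sezer, S. O. (2006). Compound Poisson disorder problem. *Math. Oper. Res.* **31** 649–672.

[10] Ekström, E. and Milazzo, A. (2024). A detection problem with a monotone observation rate. *Stochastic Process. Appl.* **172** 104337.

[11] Engelbert, H.-J. and Peskir, G. (2014). Stochastic differential equations for sticky Brownian motion. *Stochastics* **86** 993–1021.

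[12] Gihman, I. I. and Skorohod, A. V. (1972). *Stochastic Differential Equations*. Springer, Berlin.

[13] Kuznetsov, A., Kyprianou, A. E. and Rivero, V. (2012). The theory of scale functions for spectrally negative Lévy processes. In *Lévy Matters II*. *Lecture Notes in Math.* **2061** 97–186. Springer.

[14] Peskir, G. and Shiryaev, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* 295–312. Springer, Berlin.

[15] Ramírez, M. and Uribe Bravo, G. (2023). The sticky Lévy process as a solution to a time change equation. arXiv:2301.00063.

[16] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[17] Warren, J. (1999). On the joining of sticky Brownian motion. In *Séminaire de Probabilités XXXIII*. *Lecture Notes in Math.* **1709** 257–266. Springer, Berlin.
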